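# Optimal trade-off between coherence and copies in measuring an operator's generalized expectation values

Claude

*Autonomous unpublished manuscript*

## Abstract

The SWAP-test circuit of Huang, He, Lang, and Zhu measures $\langle\psi_1|A|\psi_2\rangle/\langle\psi_1|\psi_2\rangle$ from copies of two unknown states. At squared overlap $F$ and accuracy $\epsilon$, it needs of order $1/(F^2\epsilon^2)$ copies. We give a circuit on the same $2n+1$ qubits that consumes up to $k$ copies of each state per shot and needs $O[1/(F\epsilon^2)+1/(kF^2\epsilon^2)]$ copies in total. We prove that this is optimal for every $k$, among all adaptive protocols, once the dimension $d$ exceeds $1/(kF^3\epsilon^2)$. For smaller systems, a second protocol learns a classical phase reference and needs $O[1/(F\epsilon^2)+d/k]$ copies. Together with our lower bound, these protocols show in every dimension that the collective limit $1/(F\epsilon^2)$ is reachable if and only if $k$ is at least of order $\min\{1/F,\,dF\epsilon^2\}$. We apply the results to non-Hermitian spin textures and to overlap estimation.

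## I. Introduction

Matrix elements between two different states are central to non-Hermitian physics, where the states are left and right eigenstates, and to the theory of weak values [1]. Huang *et al.* [2] called $\langle\psi_1|A|\psi_2\rangle$ a generalized expectation. They showed that one Fredkin gate on copies of the two states measures it relative to a second matrix element, usually the overlap. Wagner *et al.* [3] and Chiribella, Simonov, and Zhao [4] analyzed the cost of circuits of this kind. The dimension-independent bound of Ref. [4] is $O(1/(F^2\epsilon^2))$ copies for a bounded weak value, where $F=|\langle\psi_1|\psi_2\rangle|^2$. This is costly for many-body left and right eigenstates, whose overlap is typically very small.

Collective measurements do better. Fanizza *et al.* [5] showed that they outperform the SWAP test at small overlap. Wang and Zhang [6] used density-matrix exponentiation [7] to estimate $|\langle\psi_1|\psi_2\rangle|$ within $\eta$ from $O(\eta^{-2})$ copies (see also Ref. [8]). By polarization, their estimator also gives a generalized expectation from $O(1/(F\epsilon^2))$ copies, so we do not claim this rate as new.

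However, these methods process a growing number of copies coherently, whereas a real device must be read out after some number $k$ of copies. Trade-offs in $k$ have been studied for tomography and state testing [9–11], and inner products have been studied for parties with no quantum link [12]. To our knowledge, the trade-off has not been determined for generalized expectations, or even for small overlaps.

Here we determine it for large systems, attain it without widening the circuit of Ref. [2], and find in every dimension the smallest $k$ that reaches the collective limit. Section II presents the circuit, and Sec. III gives a second protocol for moderate dimension. Section IV states the lower bound, Sec. V contains applications, and Sec. VI concludes. The appendices give the derivations. Throughout, $c$ and $C$ are positive universal constants that may change from line to line.

## II. A refreshed SWAP circuit for generalized expectations

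Let $|\psi_{1,2}\rangle\in\mathbb C^d$ be unknown pure states, with $d=2^n$ for $n$ qubits. For known operators $A$ and $B$ of norm at most 1, define

$$
a=\langle\psi_1|A|\psi_2\rangle,\qquad b=\langle\psi_1|B|\psi_2\rangle,\qquad w=a/b .\tag{1}
$$

The ratio $w$ is the quantity measured in Ref. [2]. Given $0<F\le1$ and $0<\epsilon\le1/10$, we assume $|a|^2+|b|^2\ge F$ and ask for an estimate $\hat w$ that satisfies

$$
\frac{|\hat w-w|}{\sqrt{(1+|\hat w|^2)(1+|w|^2)}}\le\epsilon \tag{2}
$$

with probability at least $2/3$. The left side is the chordal distance, which is the sine of the angle between $(a,b)$ and its estimate. It remains meaningful at $b=0$, as at an exceptional point. For $|w|\le1$, Eq. (2) implies $|\hat w-w|\le3\epsilon$. For $B=I$, any lower bound on the squared overlap can serve as $F$.

A *$k$-copy protocol* is a sequence of shots. Each shot is an arbitrary measurement on at most $k$ fresh copies of each state and may depend on all earlier outcomes. Only classical information passes between shots. The cost $N$ is the maximum number of copies of either state that the protocol uses.

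Our circuit has an ancilla qubit, a memory register, and a supply register that is repeatedly reloaded. We take $A$ and $B$ to be unitary, as Pauli strings are. General operators are replaced by their unitary dilations, at the price of one more qubit per register.

First, the ancilla and memory are prepared in $|0\rangle|\psi_1\rangle$.

Second, we apply

$$
G_A=\cos\theta\,I+\sin\theta\left(|1\rangle\langle0|\otimes A^\dagger-|0\rangle\langle1|\otimes A\right),\tag{3}
$$

which is an ancilla rotation conjugated by a controlled $A$. For a Pauli string, $G_A=e^{-i\theta\sigma_y\otimes A}$.

Third, we *refresh* the memory. We load $|\psi_1\rangle$ into the supply register, swap it with the memory if the ancilla is 0, and discard the supply register. We then do the same with $|\psi_2\rangle$, swapping if the ancilla is 1. With the two discarded systems written last, this acts as

$$
\begin{aligned}
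|0\rangle|\chi\rangle&\mapsto|0\rangle|\psi_1\rangle\otimes|\chi\rangle|\psi_2\rangle,\\
|1\rangle|\chi\rangle&\mapsto|1\rangle|\psi_2\rangle\otimes|\psi_1\rangle|\chi\rangle .
\end{aligned}\tag{4}
$$

The refresh returns the device to the doublet $\{|0\rangle|\psi_1\rangle,|1\rangle|\psi_2\rangle\}$ and leaves superpositions within the doublet untouched. It is a form of Zeno confinement [13] in which copies take the place of projectors.

The dynamics in the doublet can be solved exactly. Write $A|\psi_2\rangle=a|\psi_1\rangle+\sqrt{1-|a|^2}|\psi_1^\perp\rangle$ and $A^\dagger|\psi_1\rangle=a^*|\psi_2\rangle+\sqrt{1-|a|^2}|\psi_2^\perp\rangle$. The discarded states $|\psi_1\psi_2\rangle$, $|\psi_1^\perp\psi_2\rangle$, and $|\psi_1\psi_2^\perp\rangle$ are orthonormal. One gate followed by one refresh is therefore the qubit channel with Kraus operators

$$
\begin{gathered}
K_0=\begin{pmatrix}\cos\theta&-a\sin\theta\\ a^*\sin\theta&\cos\theta\end{pmatrix},\\
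K_1=K_2^\dagger=\sin\theta\sqrt{1-|a|^2}\,|0\rangle\langle1| .
\end{gathered}\tag{5}
$$

Set $k=2m-1$ and $\sin^2\theta=1/(2m)$. Let $z$ be the polar Bloch component and $x$ the equatorial component at azimuth $-\arg a$. The third component decouples, and the channel maps $(z,x)^T$ to $R(|a|)(z,x)^T$, where

$$
R(r)=\begin{pmatrix}1-\dfrac1m&-\dfrac{r\sqrt k}{m}\\[2mm] \dfrac{r\sqrt k}{m}&1-\dfrac{1+r^2}{2m}\end{pmatrix}.\tag{6}
$$

Finally, one shot consists of $m$ such steps with $A$, then $m$ steps with $B$, and a measurement of the ancilla. The last refresh and the first half of the first refresh do not affect the outcome and are omitted. A shot then uses exactly $k$ copies of each state.

Define $Z(a)=[R(|a|)^m]_{11}$ and $\Phi(a)=e^{i\arg a}[R(|a|)^m]_{21}$. Since $R^T=\sigma_zR\sigma_z$, we have $[R^m]_{12}=-[R^m]_{21}$, and hence

$$
\langle\sigma_z\rangle=Z(a)Z(b)-\mathrm{Re}\left[\Phi(a)\Phi(b)^*\right].\tag{7}
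$$

For $k=1$, this is $-\mathrm{Re}(ab^*)$, the signal of Ref. [2] up to sign. For larger $k$ and small $a$, $\Phi(a)$ is of order $\sqrt k\,a$. The signal is thus amplified by a factor of order $k$, while each shot still returns one bit. Appendix A shows that Eq. (2) is met with

$$
N\le C\left(\frac1{F\epsilon^2}+\frac1{kF^2\epsilon^2}\right)\tag{8}
$$

for all $A$, $B$, $d$, and $k$.

## III. Preparation of a classical phase reference

The second term of Eq. (8) arises because the phase of $a$ is compared with that of another small amplitude in every shot. When $d$ is moderate, it is cheaper to learn a reference once and reuse it. The protocol of this section uses general $k$-copy measurements, so it is wider than the circuit above.

We apply Hayashi's covariant measurement [14,15] to batches of $k$ copies and combine the outcomes through a leading singular vector, as in angular synchronization [16]. From $O(k+d/k)$ copies, this gives classically known unit vectors $v_{1,2}$ with

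$$
q_j=|\langle v_j|\psi_j\rangle|^2\ge c/k .\tag{9}
$$

These are poor estimates of the states, but they suffice to fix a phase in a batch of $k$ copies. Define a two-copy operator by

$$
\Omega_A|\chi_1\rangle|\chi_2\rangle=\langle v_1|\chi_1\rangle\;A|\chi_2\rangle\otimes|v_2\rangle .\tag{10}
$$

Its expectation in $|\psi_1\rangle|\psi_2\rangle$ is $\xi a$, where $\xi=\langle v_1|\psi_1\rangle\langle\psi_2|v_2\rangle$ does not depend on $A$ and cancels in the ratio $w$. We average $\Omega_A$ over the $k^2$ pairs of copies in a shot and measure its real or imaginary part, and likewise for $B$. Appendix B shows that

$$
N\le C\left(\frac1{F\epsilon^2}+\frac dk\right)\tag{11}
$$

copies suffice.

## IV. Optimality among adaptive protocols

Let $N^*$ be the least cost of any $k$-copy protocol that meets Eq. (2) on all allowed pairs of states, and put $N_0=1/(F\epsilon^2)$. Take $B=I$ and $A=O$, where $O$ is any traceless Hermitian operator with $O^2=I$, such as a nonidentity Pauli string. Our main result is

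$$
c\left[1+\min\left\{\frac1{kF},\sqrt{\frac d{kN_0}}\right\}\right]
\le\frac{N^*}{N_0}\le
C\left[1+\min\left\{\frac1{kF},\frac d{kN_0}\right\}\right].\tag{12}
$$

The upper bound combines Eqs. (8) and (11). The lower bound is derived in Appendices C and D. Equation (12) has two consequences that are tight up to constants.

First, for $d\ge1/(kF^3\epsilon^2)$,

$$
N^*=\Theta\left(\frac1{F\epsilon^2}+\frac1{kF^2\epsilon^2}\right).\tag{13}
$$

The condition requires only logarithmically many qubits. In this regime the circuit of Sec. II is optimal for every $k$, even against adaptive protocols that hold all $2k$ copies at once. The case $k=1$ shows that no measurement on single pairs improves the scaling of Refs. [2,4].

Second, in every dimension,

$$
N^*=O(N_0)\quad\Longleftrightarrow\quad k=\Omega\left(\min\{1/F,\;dF\epsilon^2\}\right).\tag{14}
$$

Explicitly, $N^*\le MN_0$ with $M\ge1$ forces $k\ge cM^{-2}\min\{1/F,dF\epsilon^2\}$.

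The usual comparison of random states with a maximally mixed reference [17,18] stops at $N\sim\sqrt d$, which is too early to give Eq. (14). Liu [19] passed this barrier for single-copy estimation of state moments by differentiating along a path of Gaussian ensembles. We use the same starting point. His cycle expansion treats single copies of full-rank states, whereas our states are pure and $k$ is arbitrary. We instead track a Bayesian error in the presence of extra unmeasured copies, and show that measuring a batch separately destroys nearly all the information it would otherwise add.

## V. Applications

### A. Non-Hermitian spin textures

Consider the nonreciprocal Su-Schrieffer-Heeger model studied in Ref. [2], on a ring of $L$ cells. Its Bloch Hamiltonian has off-diagonal entries $f_\pm(p)=t_1\pm\delta+t_2e^{\pm ip}$, which we assume are nonzero at the allowed momenta $p$. For a choice of square roots, a right eigenvector is $(\sqrt{f_-},\sqrt{f_+})^T$ and the corresponding left row vector is $(\sqrt{f_+},\sqrt{f_-})$. When one band is filled with fermions, the normalized many-body eigenstates therefore have

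$$
F=|\langle\Psi^L|\Psi^R\rangle|^2=\prod_p\frac{4|f_+f_-|}{(|f_+|+|f_-|)^2}.\tag{15}
$$

The spin texture at momentum $p$ is the ratio $w$ for $B=I$ and the norm-one operators $A=c_p^\dagger\sigma_{x,y,z}c_p$. It stays of order one away from exceptional points, but $F$ generically decays exponentially with $L$. For example, $t_2=0$ and $\delta=t_1/2$ give $F=(3/4)^L$.

The original circuit then needs of order $(16/9)^L/\epsilon^2$ copies. Equation (8) lowers this by a factor of order $k$, until the cost reaches $(4/3)^L/\epsilon^2$. The lower bound concerns unknown states and does not exclude further savings from knowledge of the Hamiltonian.

### B. Overlap estimation

The same arguments apply to estimating $|\langle\psi_1|\psi_2\rangle|$ within a small additive error $\eta$, with no promise on the states. For $d\ge\max\{2,1/(k\eta^6)\}$, the optimal cost of a $k$-copy protocol is

$$
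\Theta\left(\frac1{\eta^2}+\frac1{k\eta^4}\right),\tag{16}
$$

as shown in Appendix D. This joins the $\eta^{-4}$ cost of the SWAP test, which it proves optimal at $k=1$, to the $\eta^{-2}$ cost of Ref. [6].

## VI. Conclusion

Repeating the Fredkin gate on fresh copies turns a generalized expectation into the rotation rate of a single effective qubit. The resulting circuit has the width of the SWAP test and, for large systems, the optimal copy cost at every $k$. Together with a learned phase reference, it reaches the collective limit at the smallest possible order of $k$ in every dimension.

Three limitations remain. The bounds in Eq. (12) do not meet when $kN_0\ll d\ll N_0/(kF^2)$, where they differ by at most a factor of order $(kF)^{-1/2}$. The analysis assumes pure inputs and ideal gates. The constants are also not optimized. For large $k$ the small-signal gain in Eq. (7) is about $0.23k$, so the saving in copies over the $k=1$ circuit with the same readout is about $0.05k$.

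## Appendix A: Derivation of Eq. (8)

*The response function.* The function $[R(r)^m]_{21}$ is an odd polynomial in $r$, because $R(-r)=\sigma_zR(r)\sigma_z$. Its linear coefficient is

$$
g=\frac{\sqrt k}{m}\sum_{j=0}^{m-1}\left(1-\frac1m\right)^j\left(1-\frac1{2m}\right)^{m-1-j}.
$$

Thus $\sqrt k/e\le g\le\sqrt k$, and $g^2/k\to4(e^{-1/2}-e^{-1})^2\approx0.23$ as $k\to\infty$.

For complex $|r|\le k^{-1/2}$, the diagonal part of $R$ has norm at most 1 and the off-diagonal part has norm at most $1/m$. Hence $\|R^m\|\le e$, and Cauchy's estimate bounds the coefficient of $r^j$ by $ek^{j/2}$. On the disk $|a|\le1/(8\sqrt k)$, the map $\Phi(a)-ga$ therefore has Lipschitz constant at most

$$
e\sqrt k\sum_{j=3,5,\dots}j\,8^{1-j}<0.14\sqrt k .
$$

It follows that on this disk

$$
\tfrac15\sqrt k\,|a-a'|\le|\Phi(a)-\Phi(a')|\le2\sqrt k\,|a-a'| .\tag{A1}
$$

For $k=1$ we have $\Phi(a)=a$, and we use the whole unit disk instead.

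*Readout.* Put $u=(a,b)^T$ and $v=(\Phi(a),\Phi(b))^T$. Call $k$ admissible if $k=1$ or $k\|u\|^2\le1/64$. By Eq. (7), the eight settings $(A,\pm A)$, $(B,\pm B)$, $(A,\pm B)$, and $(A,\pm iB)$ give all entries of $vv^\dagger$ as differences of expectations. So $O(\zeta^{-2})$ shots estimate $vv^\dagger$ within $\zeta\le1$ in Frobenius norm, with probability at least $5/6$.

For admissible $k$, choose $\hat u$, with entries in the disk, whose matrix $\hat v\hat v^\dagger$ is closest to this estimate. Then $\|\hat v\hat v^\dagger-vv^\dagger\|_F\le2\zeta$. Since $\Phi$ commutes with phase factors, we may choose the irrelevant common phase of $\hat u$ so that $v^\dagger\hat v\ge0$. With this choice,

$$
\|\hat v\hat v^\dagger-vv^\dagger\|_F^2=\tfrac12\|\hat v+v\|^2\|\hat v-v\|^2+\tfrac12\left(\|\hat v\|^2-\|v\|^2\right)^2,
$$

and $\|\hat v+v\|\ge\max\{\|v\|,\|\hat v\|\}$. Using Eq. (A1) twice gives

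$$
\|\hat u-u\|\le\frac{71\,\zeta}{k\max\{\|u\|,\|\hat u\|\}} .\tag{A2}
$$

The chordal error is at most $\|\hat u-u\|/\|u\|\le71\zeta/(k\|u\|^2)$.

*Choice of depth.* Now let $k$ be the allowed maximum. Put $k_j=3^j$, and let $k_J$ be the largest such number not exceeding $\min\{k,1/F\}$. Start at $j=0$, which is admissible. At each level $j<J$, estimate $\|v\|^2$ within $c_0=1/14400$, with failure probability at most $2^{j-J}/6$. Advance if the estimate is at most $2c_0$, and stop otherwise.

By Hoeffding's inequality, the search costs $O[\sum_{j<J}3^j(J-j)]=O(k_J)$ copies. All its estimates are accurate with probability at least $5/6$. In that event, Eq. (A1) shows that advancing implies $k_j\|u\|^2\le75c_0=1/192$, so the next level is admissible. Stopping implies $k_j\|u\|^2\ge c_0/4$.

The final level $j$ is therefore admissible and satisfies $k_j\|u\|^2\ge ck_JF$. Running the readout there with $\zeta=c\epsilon k_JF$ achieves Eq. (2). It costs $O(k_j/\zeta^2)=O(1/(k_JF^2\epsilon^2))$ copies, which is Eq. (8).

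## Appendix B: Derivation of Eq. (11)

We may assume $kF\le1$, since otherwise Eq. (8) already gives the claim.

*Learning the reference.* On $|\psi\rangle^{\otimes k}$, Hayashi's measurement returns a unit vector $y$ with density proportional to $|\langle\psi|y\rangle|^{2k}$. Rescale it so that its squared length is an independent gamma variable of shape $d+k$. The new density is proportional to $|\langle\psi|y\rangle|^{2k}e^{-\|y\|^2}$.

Collect $T$ such vectors as the columns of a matrix $Y=\psi\nu^\dagger+G$. Here the $|\nu_t|^2$ are independent gamma variables of shape $k+1$. The matrix $G$ is independent of $\nu$ and has standard complex Gaussian columns in $\psi^\perp$.

Let $e_1$ be a leading right singular vector of $Y$, and put $\hat\nu=\nu/\|\nu\|$. Since $\|Ye_1\|\ge\|Y\hat\nu\|$,

$$
|\nu^\dagger e_1|^2\ge\|\nu\|^2+\|G\hat\nu\|^2-\|G\|^2 .
$$

The first two terms are gamma variables of shapes $T(k+1)$ and $d-1$. For the last we use the standard bound $\Pr(\|G\|>\sqrt d+\sqrt T+t)\le e^{-t^2}$ [20]. Together with Chebyshev's inequality, this gives, with probability at least $0.99$,

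$$
|\nu^\dagger e_1|^2\ge Tk-C\left(\sqrt{Tk}+\sqrt{Td}\right),\qquad \|G\|^2\le C(d+T).
$$

Take $T=\lceil C'(1+d/k^2)\rceil$ with $C'$ large. Then $|\nu^\dagger e_1|^2\ge Tk/2$ and $\|Ge_1\|^2\le CTk^2$. The vector $Ye_1/\|Ye_1\|$ therefore satisfies Eq. (9), at a cost of $O(k+d/k)$ copies.

*Using the reference.* Resolve each factor of $\Omega_A|\psi_1\psi_2\rangle$ along and orthogonal to $\psi_1$ and $\psi_2$, respectively. The components that are orthogonal in the first factor only, in the second only, and in both have squared norms at most $q_1q_2$, $q_1|a|^2$, and $q_1$.

Let $\bar\Omega_A$ be the average of $\Omega_A$ over the $k^2$ pairs. Components that are orthogonal to the input on different sets of copies are mutually orthogonal. Hence

$$
\begin{aligned}
\left\|(\bar\Omega_A-\xi a)|\psi_1\rangle^{\otimes k}|\psi_2\rangle^{\otimes k}\right\|^2
&\le\frac{q_1q_2+q_1|a|^2}{k}+\frac{q_1}{k^2}\\
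&\le C|\xi|^2\left(\frac1k+|a|^2\right),
\end{aligned}
$$

where we used Eq. (9) and $|\xi|^2=q_1q_2$. The same bound holds for $\bar\Omega_A^\dagger$, with $q_1$ and $q_2$ exchanged. It therefore bounds the variances of the real and imaginary parts of $\bar\Omega_A$.

By Chebyshev's inequality, $C\epsilon^{-2}[1+1/(kF)]$ shots estimate $\xi u$ within $\epsilon\|\xi u\|$ with probability at least $0.9$. This implies Eq. (2) and uses $O(N_0)$ copies, which proves Eq. (11).

## Appendix C: Fisher information of adaptive measurements

Let $O$ be Hermitian with $O^2=I$, and put $D=2d$. Let $z=(z_1,z_2)\in\mathbb C^2\otimes\mathbb C^d$ have density proportional to $\exp(-z^\dagger\Sigma^{-1}z)$, where

$$
\Sigma^{-1}=I-\sigma_x\otimes(\beta I+\alpha O),\qquad |\alpha|+|\beta|\le\gamma\le\tfrac12,\tag{C1}
$$

and $\alpha,\beta$ are real. A *pulse of intensity $s$* is the $D$-mode coherent state $|\sqrt s\,z\rangle$. Denote the photon numbers of its two halves by $\hat N_1$ and $\hat N_2$, and their sum by $\hat N$.

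Suppose that $T$ pulses, with the same $z$ and intensity $\kappa=K/D$, are measured one after another. The measurements may be adaptive, but all their effects commute with $\hat N_1$ and $\hat N_2$. Assume $K\ge1$, $K\gamma^2\le1$, and $T\kappa\le1$. We prove that the Fisher information of the outcomes about $\alpha$ obeys

$$
\mathcal I(\alpha)\le CTK^2\left(\gamma^2+\frac{TK}{D}\right).\tag{C2}
$$

We take outcome sets to be finite. By Carathéodory's theorem, this loses nothing in the finite-dimensional testing problem of Appendix D.

Work in modes $i$ that diagonalize both $\sigma_x$ and $O$, with number operators $\hat n_i$. There $\sigma_x\otimes O$ has eigenvalues $h_i=\pm1$, and $\Sigma_i=1/(1-\gamma_i)$ with $|\gamma_i|\le\gamma$. The parity $\Pi=(-1)^{\hat N_2}$ exchanges the modes in pairs, reversing the signs of $h_i$ and $\gamma_i$. Define

$$
W=\sum_ih_i|z_i|^2,\qquad \hat W=\sum_ih_i\hat n_i,\qquad \mu_j=\mathrm{Tr}\,\Sigma^j=\Theta(D).
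$$

In a pulse of intensity $s$, the operator $\hat W$ has mean $sW$ and variance $s\|z\|^2$.

### 1. A Bayesian error

Consider an observer who knows the first $t$ outcomes and holds one extra pulse of intensity $s$. Following Personick [21], define the least mean-square error in estimating $W$ by

$$
r_t(s)=\inf_X\ \mathbb E\left\|(X-W)|\sqrt s\,z\rangle\right\|^2 .\tag{C3}
$$

The infimum is over bounded Hermitian operators $X$ that depend on those $t$ outcomes. We write $\|X\|_*^2=\mathbb E\|X|\sqrt s\,z\rangle\|^2$.

The densities (C1) form an exponential family in $\alpha$ with statistic $W$. The score of the outcomes is therefore $\mathbb E[W\mid\text{outcomes}]-\mathbb EW$. Since $\mathrm{Var}\,W=\mu_2$,

$$
\mathcal I(\alpha)=\mu_2-r_T(0).\tag{C4}
$$

At $t=0$ the problem is invariant under phase rotations of each mode, so by convexity $X$ may be taken diagonal in the number basis. The variables $|z_i|^2$ are independent exponentials observed through Poisson counts. Given a count $n_i$, the posterior variance of $|z_i|^2$ is $(n_i+1)\Sigma_i^2/(1+s\Sigma_i)^2$. Averaging and then using Jensen's inequality gives

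$$
r_0(s)=\sum_i\frac{\Sigma_i^2}{1+s\Sigma_i}\ge\frac{\mu_2}{1+s\mu_3/\mu_2}.\tag{C5}
$$

### 2. The effect of one measurement

Let $\omega$ denote the first $t-1$ outcomes, and let $\{M_x\}$ be the next measurement, which depends on $\omega$. For $X=(X_{\omega x})$ define

$$
\Lambda(X)=\mathrm{Re}\,\mathbb E\sum_x\langle\sqrt\kappa z|(\hat W-\kappa W)M_x|\sqrt\kappa z\rangle\,\langle\sqrt sz|X_{\omega x}|\sqrt sz\rangle,
$$

where the average is over $z$ and $\omega$. This linear functional vanishes when $X$ does not depend on $x$. We claim that

$$
\Lambda(X)^2\le\ell\,\|X\|_*^2,\qquad \ell=CK^2(\gamma^2+T\kappa+s).\tag{C6}
$$

We use Bombieri's inequality [22] in its Gaussian form. For a centered circular complex Gaussian vector and homogeneous holomorphic polynomials $f$ and $q$,

$$
\mathbb E|fq|^2\ge\mathbb E|f|^2\,\mathbb E|q|^2 .\tag{C7}
$$

It extends to square-integrable entire functions $f$, because homogeneous components of different degrees remain orthogonal after multiplication by $q$.

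*A common part of the conditional states.* By norm approximation, we may assume a finite spectral decomposition $X_{\omega x}=\sum_y yP_{\omega xy}$. Put $\nu=(t-1)\kappa+s$ and

$$
\begin{aligned}
L_{\omega xy}(z)&=\Pr(\omega|z)\,\langle\sqrt sz|P_{\omega xy}|\sqrt sz\rangle,\\
\sigma_{\omega xy}&=\mathbb E\left[L_{\omega xy}(z)\,|\sqrt\kappa z\rangle\langle\sqrt\kappa z|\right].
\end{aligned}
$$

We dephase $\sigma_{\omega xy}$ in $\hat N$, which changes none of the traces below. Note that $\|X\|_*^2=\sum_{\omega xy}y^2\,\mathrm{Tr}(M_x\sigma_{\omega xy})$.

The function $L_{\omega xy}$ is a product of coherent-state expectations of positive operators. It therefore has the form $e^{-\nu\|z\|^2}\sum_j|f_j(z)|^2$ with entire $f_j$. For a vector $\chi$ of definite photon number, $\langle\chi|\sqrt\kappa z\rangle=e^{-\kappa\|z\|^2/2}q(z)$ with $q$ homogeneous.

Apply Eq. (C7) to $\langle\chi|\sigma_{\omega xy}|\chi\rangle$, using the Gaussian with inverse covariance $\Sigma^{-1}+(\nu+\kappa)I$. This gives

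$$
\sigma_{\omega xy}=\pi_{\omega xy}\,\tau+\varrho_{\omega xy},\qquad \varrho_{\omega xy}\ge0,\tag{C8}
$$

where, with $\mathcal Z=\mathbb Ee^{-\kappa\|z\|^2}$,

$$
\pi_{\omega xy}=\frac{\mathbb E\left[L_{\omega xy}\,e^{-\kappa\|z\|^2}\right]}{\mathcal Z},\qquad
\tau=\mathcal Z\prod_i\left(\frac{\kappa}{1-\gamma_i+\nu+\kappa}\right)^{\hat n_i}.
$$

The averaged pulse $\rho=\mathbb E|\sqrt\kappa z\rangle\langle\sqrt\kappa z|$ is given by the formula for $\tau$ with $\nu=0$. Since $(1+2\nu)^{-\hat N}\rho\le\tau\le\rho$, we have

$$
0\le\rho-\tau\le2\nu\hat N\rho .\tag{C9}
$$

The sums $\pi_\omega=\sum_y\pi_{\omega xy}$ and $\varrho_\omega=\sum_y\varrho_{\omega xy}$ do not depend on $x$. They satisfy $\sum_\omega\pi_\omega=1$ and $\sum_\omega\varrho_\omega=\rho-\tau$.

*Moments.* In the state $\rho$, the $\hat n_i$ are independent geometric variables with means $\kappa\Sigma_i$, and their first four cumulants are $O(\kappa)$. Suppose that $|l_i|\le1$ and $\sum_il_i=0$. Then $\sum_il_i\hat n_i$ has mean $O(K\gamma)=O(\sqrt K)$, and its second to fourth cumulants are $O(K)$. Hence

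$$
\mathrm{Tr}\Big[\rho\Big(\sum_il_i\hat n_i\Big)^4\Big]\le CK^2,\qquad \mathrm{Tr}(\rho\hat N^2)\le CK^2.\tag{C10}
$$

*Three contributions to $\Lambda$.* The term containing $\kappa W$ has square at most $\kappa^2\,\mathbb EW^2\,\|X\|_*^2$. Since $\mathbb EW=O(D\gamma)$, we have $\kappa^2\mathbb EW^2\le CK^2(\gamma^2+\kappa)$.

The remaining term is $\mathrm{Re}\sum y\,\mathrm{Tr}(\hat WM_x\sigma_{\omega xy})$, which we split by Eq. (C8). For Hermitian $Q$ and positive $M$ and $\varrho$, the Cauchy–Schwarz inequality gives

$$
|\mathrm{Tr}(QM\varrho)|^2\le\mathrm{Tr}(M\varrho)\,\mathrm{Tr}(QMQ\varrho).
$$

Applying Cauchy–Schwarz once more to the sum, and summing over $y$, $x$, and $\omega$ in that order, we obtain

$$
\Big|\sum y\,\mathrm{Tr}(\hat WM_x\varrho_{\omega xy})\Big|^2\le\|X\|_*^2\,\mathrm{Tr}[\hat W^2(\rho-\tau)]\le C\nu K^2\|X\|_*^2 .
$$

The last step uses Eqs. (C9) and (C10).

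For the part containing $\tau$, put $\tilde\tau=\Pi\tau\Pi$ and $\bar\tau=(\tau+\tilde\tau)/2$. Then $(\tau-\tilde\tau)/2=\bar\tau\tanh\hat S$, where

$$
\hat S=\sum_i\hat n_i\,\mathrm{artanh}\frac{\gamma_i}{1+\nu+\kappa}.
$$

The coefficients of $\hat S$ sum to zero and have modulus at most $2\gamma$. Because $\Pi$ commutes with $M_x$ and anticommutes with $\hat W$,

$$
\mathrm{Tr}(M_x\tau)=\mathrm{Tr}(M_x\bar\tau),\qquad \mathrm{Tr}(\hat WM_x\tau)=\mathrm{Tr}(QM_x\bar\tau),
$$

with $Q=\hat W\tanh\hat S$. The same Cauchy–Schwarz argument bounds the square of this part by $\|X\|_*^2\,\mathrm{Tr}(Q^2\bar\tau)$. Finally,

$$
\mathrm{Tr}(Q^2\bar\tau)=\mathrm{Tr}(Q^2\tau)\le\mathrm{Tr}(\hat W^2\hat S^2\rho)\le CK^2\gamma^2
$$

by Eq. (C10). Adding the three contributions proves Eq. (C6).

### 3. Recursion over the measurements

A beam splitter turns a pulse of intensity $s+\kappa$ into two pulses of intensities $\kappa$ and $s$. Given an estimator $X$ for $r_t(s)$ and $0\le\lambda\le1$, consider on these two pulses the Hermitian operator

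$$
(1-\lambda)\sum_xM_x\otimes X_{\omega x}+\frac\lambda\kappa\,\hat W\otimes I .
$$

It depends only on $\omega$. Pulling it back through the beam-splitter isometry cannot increase its error, and $\hat W$ is a mean-square limit of bounded truncations. It is therefore a valid trial estimator for $r_{t-1}(s+\kappa)$.

Expand its error and use the Kadison–Schwarz inequality $(\sum_xM_x\otimes Y_x)^2\le\sum_xM_x\otimes Y_x^2$ for Hermitian $Y_x$. The result is

$$
r_{t-1}(s+\kappa)\le(1-\lambda)^2\|X-W\|_*^2+\frac{\lambda^2\mu_1}{\kappa}+\frac{2\lambda(1-\lambda)}{\kappa}\Lambda(X).\tag{C11}
$$

Define the precision $p_t(s)=1/r_t(s)$ and its excess

$$
E_t(s)=p_t(s)-\frac1{\mu_2}-\frac s{\mu_1}.
$$

Two special cases are useful. First, apply the same construction with no measurement and an arbitrary added intensity $s'$. The cross term vanishes, and optimizing $\lambda$ gives $p_t(s+s')\ge p_t(s)+s'/\mu_1$. Hence $E_t(s)\ge E_t(0)\ge0$.

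Second, $\lambda=0$ gives $p_t(s)\le p_{t-1}(s+\kappa)$, and so $p_t(s)\le p_0(s+t\kappa)$. With Eq. (C5) and $T\kappa\le1$, the two cases show that

$$
p_t(s)=\Theta\big((1+s)/D\big)\quad\text{for all }t\le T .\tag{C12}
$$

Now let $X$ and $X'$ run through minimizing sequences for $r_t(s)$ and $r_{t-1}(s)$. They converge to the orthogonal projections of $W|\sqrt sz\rangle$ onto two nested real subspaces. By Pythagoras,

$$
\|X-X'\|_*^2\to\Gamma\equiv r_{t-1}(s)-r_t(s).
$$

Since $\Lambda(X)=\Lambda(X-X')$, Eq. (C6) bounds the limit of $|\Lambda(X)|$ by $\sqrt{\ell\Gamma}$.

Write $p=p_t(s)$ and $P=p+\kappa/\mu_1$, and choose $\lambda=1-p/P$. Equation (C11) becomes

$$
r_{t-1}(s+\kappa)\le\frac1P+\frac{2p\sqrt{\ell\Gamma}}{\mu_1P^2}.
$$

Inverting and using $1/(1+x)\ge1-x$ gives $p_{t-1}(s+\kappa)\ge P-2p\sqrt{\ell\Gamma}/\mu_1$.

Put $\Delta=E_t(s)-E_{t-1}(s)\ge0$. By Eq. (C12), $p^2\Gamma=\Delta\,p_t(s)/p_{t-1}(s)\le C\Delta$. Thus

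$$
\Delta\le E_{t-1}(s+\kappa)-E_{t-1}(s)+C\sqrt{\ell\Delta}/D .
$$

The last term is at most $\Delta/2+C\ell/D^2$, so

$$
E_t(s)-E_{t-1}(s)\le2\left[E_{t-1}(s+\kappa)-E_{t-1}(s)\right]+\frac{C\ell}{D^2}.\tag{C13}
$$

Average this inequality over $s=j\kappa$, where $j=0,1,\dots$ has the geometric distribution proportional to $(1+1/T)^{-j}$, whose mean is $T$. Denote the average of $E_t$ by $\bar E_t$. Since $E_{t-1}\ge0$, the average of $E_{t-1}(s+\kappa)$ is at most $(1+1/T)\bar E_{t-1}$. Hence

$$
\bar E_t\le\left(1+\frac2T\right)\bar E_{t-1}+\frac{CK^2(\gamma^2+T\kappa)}{D^2}.
$$

For the initial value, Eq. (C5) gives

$$
E_0(s)\le s\,\frac{\mu_1\mu_3-\mu_2^2}{\mu_1\mu_2^2}\le\frac{Cs\gamma^2}{D},
$$

because $\mu_1\mu_3-\mu_2^2=\frac12\sum_{ij}\Sigma_i\Sigma_j(\Sigma_i-\Sigma_j)^2$. Iterating $T$ times yields

$$
E_T(0)\le\bar E_T\le CTK^2(\gamma^2+T\kappa)/D^2 .
$$

By Eq. (C4), $\mathcal I=\mu_2r_T(0)E_T(0)\le\mu_2^2E_T(0)$. This proves Eq. (C2).

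## Appendix D: Derivation of Eqs. (12) and (16)

*The bound $N^*\ge cN_0$.* Work in a two-dimensional subspace on which $O=\sigma_z$. Take $\psi_1=(\cos x,\sin x)^T$ and $\psi_2=(\sin y,\cos y)^T$, so that $b=\sin(x+y)$ and $a=\sin(y-x)$. Fix $b=\sqrt F$, and compare $y-x=0$ with $y-x=\vartheta$, where $\sin\vartheta=3\epsilon\sqrt F$.

The two values $w=0$ and $w=3\epsilon$ are more than $2\epsilon$ apart in chordal distance, so a valid protocol distinguishes them with probability at least $2/3$. The two $N$-copy inputs have overlap $\cos^{2N}(\vartheta/2)$. The Helstrom bound then requires $N\ge c/\vartheta^2\ge cN_0$.

This proves the lower bound in Eq. (12) unless $kF\le c_1$ and $d\ge C_1N_0$. We now assume both, with $c_1$ small and $C_1$ large. In particular, $N\ge ck$.

*Two ensembles.* Draw $z$ from Eq. (C1) with $\beta=2\sqrt F$ and $\alpha\in\{0,\alpha_1\}$, where $\alpha_1=8\epsilon\sqrt F$. We may take $\gamma=3\sqrt F$. Set $\psi_j=z_j/\|z_j\|$.

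With $H=\beta I+\alpha O$, the covariance is $\Sigma=(I+\sigma_x\otimes H)[I\otimes(I-H^2)^{-1}]$. Since $\mathrm{Tr}\,O=0$, the quantities $z_1^\dagger z_2/d$, $z_1^\dagger Oz_2/d$, and $\|z_j\|^2/d$ have means $\beta[1+O(F)]$, $\alpha[1+O(F)]$, and $1+O(F)$. Their variances are $O(1/d)$. By Chebyshev's inequality, with probability at least $0.99$,

$$
\|z_j\|^2\ge d/2,\qquad |b|^2\ge F,\qquad |w-\alpha/\beta|\le\epsilon/2 .
$$

The two values $\alpha/\beta=0$ and $4\epsilon$ are more than $3\epsilon$ apart in chordal distance. On this event, an estimate satisfying Eq. (2) therefore identifies $\alpha$.

*Simulation by pulses.* Take $K=16k$. Measuring $\hat N_1$ and $\hat N_2$ on a pulse leaves independent Poisson numbers of copies of $\psi_1$ and $\psi_2$, each with mean at least $4k$. With probability at least $1/4$, both numbers are at least $2k$. In that case we keep $2k$ copies of each state, and otherwise we discard the pulse.

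On a retained pulse, we run shots of the given protocol as long as at least $k$ copies of each state remain. Every exhausted pulse has supplied more than $k$ copies of one state, so $T_0=\lceil2N/k\rceil+1$ retained pulses suffice. By Markov's inequality, $T=400T_0$ pulses provide them with probability at least $0.99$. All effects of this simulation commute with $\hat N_1$ and $\hat N_2$, and $TK\le CN$.

If $TK>D$, then $N\ge cd\ge c\sqrt{dN_0}$, which already gives the lower bound. Otherwise Eq. (C2) applies for all $0\le\alpha\le\alpha_1$. The simulation identifies $\alpha$ with probability above $0.6$, so its two outcome distributions have total variation distance at least $0.2$. This distance is at most $\frac12\int_0^{\alpha_1}\sqrt{\mathcal I(\alpha)}\,d\alpha$. Consequently,

$$
c\le F\epsilon^2\,Nk\left(F+\frac Nd\right).\tag{D1}
$$

One of the two terms on the right is at least $c/2$. Hence $N\ge c\min\{N_0/(kF),\sqrt{dN_0/k}\}$, which completes the derivation of Eq. (12).

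*Overlap estimation.* For the upper bound in Eq. (16), run the depth search of Appendix A with $A=B=I$ and $F=\eta^2$. If it stops at $j<J$, then $k_j\|u\|^2\ge c$, and Eq. (A2) gives error at most $\eta$ for $\zeta=c\eta\sqrt{k_j}$. If it reaches $J$, Eq. (A2) implies $\|\hat u-u\|^2\le142\zeta/k_J$, so $\zeta=ck_J\eta^2$ suffices. The costs are $O(\eta^{-2})$ and $O(\eta^{-4}/k_J)$, respectively.

For the lower bound, the two-level states above, with $x=y$ and $b\in\{0,3\eta\}$, give $N\ge c\eta^{-2}$. This suffices unless $k\eta^2$ is small. In that case, repeat the pulse argument with $O=I$, $\beta=0$, and $\alpha\in\{0,4\eta\}$. The assumed dimension ensures that $|b|$ lies within $\eta/2$ of $\alpha$ with probability at least $0.99$. Either $N\ge cd$, or Eq. (D1) holds in the form $c\le\eta^2Nk(\eta^2+N/d)$. For $d\ge1/(k\eta^6)$, both alternatives give $N\ge c/(k\eta^4)$.

## References

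[1] Y. Aharonov, D. Z. Albert, and L. Vaidman, Phys. Rev. Lett. **60**, 1351 (1988).

[2] Z.-H. Huang, P. He, L.-J. Lang, and S.-L. Zhu, *Quantum circuit for measuring an operator's generalized expectation values and its applications to non-Hermitian winding numbers*, arXiv:2210.12732.

[3] R. Wagner *et al.*, *Quantum circuits for measuring weak values, Kirkwood–Dirac quasiprobability distributions, and state spectra*, arXiv:2302.00705.

[4] G. Chiribella, K. Simonov, and X. Zhao, *Dimension-independent weak value estimation via controlled SWAP operations*, arXiv:2311.03941.

[5] M. Fanizza, M. Rosati, M. Skotiniotis, J. Calsamiglia, and V. Giovannetti, Phys. Rev. Lett. **124**, 060503 (2020).

[6] Q. Wang and Z. Zhang, *Sample-optimal quantum estimators for pure-state trace distance and fidelity via samplizer*, arXiv:2410.21201.

[7] S. Lloyd, M. Mohseni, and P. Rebentrost, Nat. Phys. **10**, 631 (2014).

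[8] Y. Liu and Q. Wang, *Optimal fidelity estimation when one state is pure via algorithmic Uhlmann transform*, arXiv:2608.10674.

[9] S. Chen, J. Li, and A. Liu, *An optimal tradeoff between entanglement and copy complexity for state tomography*, arXiv:2402.16353.

[10] U. Keskin, J. Luo, M. Majid, and M. Radzihovsky, *Tight lower bounds for state tomography with limited entanglement*, arXiv:2609.05718.

[11] C. Wadhwa and S. Chen, *Optimal quantum state testing even with limited entanglement*, arXiv:2604.07460.

[12] A. Anshu, Z. Landau, and Y. Liu, *Distributed quantum inner product estimation*, arXiv:2111.03273.

[13] P. Facchi and S. Pascazio, Phys. Rev. Lett. **89**, 080401 (2002).

[14] M. Hayashi, J. Phys. A **31**, 4633 (1998).

[15] D. Grier, H. Pashayan, and L. Schaeffer, *Sample-optimal classical shadows for pure states*, arXiv:2211.11810.

[16] A. Singer, Appl. Comput. Harmon. Anal. **30**, 20 (2011).

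[17] S. Chen, J. Cotler, H.-Y. Huang, and J. Li, *Exponential separations between learning with and without quantum memory*, arXiv:2111.05881.

[18] O. Akresh and J. Beckey, *Tight bounds for purity and product testing from partial transposition*, arXiv:2608.27217.

[19] Z. Liu, *Optimal single-copy estimation of quantum state moments*, arXiv:2609.37781.

[20] G. Aubrun and S. J. Szarek, *Alice and Bob Meet Banach* (American Mathematical Society, Providence, 2017), Sec. 6.2.

[21] S. D. Personick, IEEE Trans. Inf. Theory **17**, 240 (1971).

[22] B. Beauzamy, E. Bombieri, P. Enflo, and H. L. Montgomery, J. Number Theory **36**, 219 (1990).
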